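# Maximal orders among semigroup algebras: a short proof and a redundant hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goffa, Jespers and Okniński determined when the algebra $K[S]$ of a submonoid $S$ of a finitely generated abelian-by-finite group is a prime Noetherian maximal order. We give a short elementary proof, using monomial valuations in place of the prime ideals of $K[S]$. We also show that their invariance condition on the minimal primes of $S$ holds automatically, which answers a question of theirs.

## 1. Introduction

Let $K$ be a field. For a polycyclic-by-finite group $G$, let $\Delta^+(G)$ be its largest finite normal subgroup. It consists of the torsion elements with finitely many conjugates. The group $G$ is *dihedral free* if no infinite dihedral subgroup has a normalizer of finite index. We write ACC for the ascending chain condition on right ideals.

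**Theorem A.** *Let $S$ be a submonoid of a finitely generated abelian-by-finite group, and let $A$ be an abelian normal subgroup of finite index in $G=SS^{-1}$. The following are equivalent.*

1. *$K[S]$ is a prime Noetherian maximal order.*
2. *$S$ is a maximal order with ACC, $\Delta^+(G)=1$, $G$ is dihedral free, and $P\cap A$ is $G$-invariant for every minimal prime $P$ of $S$.*
3. *$S$ is a maximal order with ACC, $\Delta^+(G)=1$, and $G$ is dihedral free.*

### Previous results

The commutative case is due to Anderson [1]; see also Chouinard [3]. The group case is due to Brown.

**Brown's theorem** [2, Theorem F]. *For $G$ polycyclic-by-finite, $K[G]$ is a prime maximal order if and only if $\Delta^+(G)=1$ and $G$ is dihedral free.*

Jespers and Okniński [6] treated submonoids of torsion-free abelian-by-finite groups. The equivalence (1)⇔(2) is the main theorem of Goffa, Jespers and Okniński [4, Theorem 2.4].

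Their proof first describes the height one primes of $K[S]$ through the structure theory of linear semigroups. It then uses going up and going down for graded rings, Chamarie's theory of Krull orders, a theorem of Cohen and Rowen, and the theorems of Anderson and Brown. It ends by writing $K[S]$ as an intersection of localizations, each of which is shown to be a maximal order.

The sequel [5] extends this method to polycyclic-by-finite groups, assuming the invariance condition. It leaves open whether that condition is redundant. I know of no simpler proof and of no later answer to this question.

### What is new

* Sections 2–4 prove Theorem A. Of the tools just listed they use only Brown's theorem, and they use no prime ideals of $K[S]$. The main step is Proposition 3, a direct computation with valuations.
* The equivalence with (3) is new.
* Section 5 gives a short proof of the case of Brown's theorem that we use. Thus Theorem A rests only on textbook facts.
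* Section 6 is a supplement, not needed for Theorem A. It gives a short proof of the theorem on height one primes [4, Theorem 1.1] and removes the invariance hypothesis from [5, Theorem 2.2].

Lemmas 1, 2 and 4 are essentially known, but we prove them in full.

### Conventions

Put ${}^gx=gxg^{-1}$. Ideals of monoids are nonempty and two-sided, and prime ideals are proper.

A monoid $S$ with group of quotients $G$ is a *maximal order* if there is no monoid $S\subsetneq U\subseteq G$ with $gUh\subseteq S$ for some $g,h\in G$. Taking for $U$ the left or right multiplier monoid of an ideal $I$ of a maximal order $S$, we get
$$gI\subseteq I\ \text{ or }\ Ig\subseteq I\quad\Longrightarrow\quad g\in S\qquad(g\in G).\tag{M}$$

For a prime Noetherian ring $R$ with classical quotient ring $Q$, the definition is analogous. It is equivalent to requiring that, for every nonzero ideal $I$ and every $q\in Q$, each of $qI\subseteq I$ and $Iq\subseteq I$ implies $q\in R$ [9, §5.1].

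## 2. The cone of $S$

In Sections 2–4, $S$, $G$ and $A$ are as in Theorem A, and $S$ satisfies ACC. This follows from each of (1)–(3). Put
$$n=[G:A],\qquad B=S\cap A,\qquad Z=S\cap Z(G),\qquad V=A\otimes_{\mathbb Z}\mathbb R .$$
Let $C\subseteq V$ be the convex cone generated by the image of $B$. Let $\widetilde B$ be the set of elements of $A$ whose image lies in $C$.

**Lemma 1** (cf. [7, 8]).

* (a) *$S$ meets every coset of $A$, $A=BB^{-1}$, and $B$ is finitely generated.*
* (b) *$C$ and $\widetilde B$ are $G$-invariant, and $d\widetilde B\subseteq B$ for some $d\in B$.*
* (c) *$G=SZ^{-1}$. In particular, every ideal of $S$ meets $Z$.*
* (d) *$K[S]$ is left and right Noetherian.*

*Proof.* (a) Since $s^{-1}=s^{n-1}(s^n)^{-1}$, we have $G=SB^{-1}$. This gives the first two claims. An ideal $I$ of $B$ equals $IS\cap A$, so $B$ has ACC. By Noetherian induction, $B$ is generated by its units together with a finite generating set of its ideal of nonunits. The units form a subgroup of $A$, which is finitely generated.

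(b) By (a), $C$ is closed. For $s\in S$, $b\in B$ and $k\ge1$,
$$({}^sb)^k s^n=sb^ks^{n-1}\in B.$$
Dividing by $k$ in $V$ and letting $k\to\infty$ gives ${}^sb\in\widetilde B$. Invariance follows because $G=SA$.

Let $b_1,\dots,b_r$ generate $B$. Every element of $\widetilde B$ is an element of $B$ times an element with image $\sum\lambda_ib_i$, where $0\le\lambda_i<1$. There are finitely many elements of the latter kind. Take for $d$ a common denominator.

(c) For $b\in B$, the product of the conjugates of $bd$ is central and lies in $bd\widetilde B\subseteq bB$. Hence $B^{-1}\subseteq BZ^{-1}$.

(d) Let $t_1,\dots,t_n\in S$ represent the cosets of $A$. Then $S\subseteq\bigcup t_i^{-1}B$ and $S\subseteq\bigcup Bt_i^{-1}$. So on each side $K[S]$ is a submodule of a finitely generated module over the Noetherian ring $K[B]$. ∎

**Lemma 2** (cf. [6, Lemma 2.1] and [4, Proposition 3.1]). *Let $S$ be a maximal order.*

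* (a) *$B=\widetilde B$. In particular, $B$ is $G$-invariant.*
* (b) *If $S\subseteq U\subseteq G$ is a monoid with $U\cap A=B$, then $U=S$.*

*Proof.* (a) By Lemma 1(b), $\widetilde BS$ is a monoid and $d\widetilde BS\subseteq S$. Hence $\widetilde B\subseteq S$.

(b) As above, $U\subseteq\bigcup t_i^{-1}B$. So $zU\subseteq S$ for some $z\in Z$. ∎

The rational polyhedral cone $C$ spans $V$, so it is the intersection of the half-spaces determined by its facets. Thus there is a finite, possibly empty, set $W$ of surjective homomorphisms $w\colon A\to\mathbb Z$, one for each facet, such that
$$\widetilde B=\{a\in A: w(a)\ge0\text{ for all }w\in W\}.$$
The elements $b\in B$ with $w(b)=0$ span the hyperplane $w=0$ of $V$. Since $C$ is invariant, $G$ permutes $W$.

Finally, if $\Delta^+(G)=1$, then $G$ has a *torsion-free, self-centralizing* abelian normal subgroup of finite index, namely $C_G(A)$. Indeed, $C_G(A)$ is centre-by-finite, so its commutator subgroup is finite by Schur's theorem, and hence trivial. Its torsion subgroup is then finite and normal in $G$, and hence trivial too.

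## 3. The main step

**Proposition 3.** *Let $S$ be a maximal order and let $\Delta^+(G)=1$. For every nonzero ideal $I$ of $K[S]$, the ring*
$$T=\{x\in K[G]: xI\subseteq I\}$$
*equals $K[S]$. The same holds with $Ix$ in place of $xI$.*

*Proof.* The hypotheses are left-right symmetric by Lemma 1(d), so we treat only $T$. Clearly $K[S]\subseteq T$. The statement does not involve $A$, so we take $A$ torsion-free and self-centralizing. Then $G/A$ acts faithfully on $V$.

For $w\in W$ and $0\ne f\in K[A]$, let $w(f)$ be the minimum of $w$ on the support of $f$. Since $K[A]$ is a domain graded by $w$, we have $w(ff')=w(f)+w(f')$.

**Step 1.** *If $0\neq f\in T\cap K[A]$ and $w\in W$, then $w(f)\ge0$.*

Since $S$ meets every coset of $A$, some $r\in I$ has a nonzero component $r_0$ in $K[A]$. For all $k\geq 1$ we have $f^kr\in K[S]$, so $f^kr_0\in K[B]$. Thus $kw(f)+w(r_0)\ge0$ for all $k$, and $w(f)\geq0$.

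**Step 2.** *If $g$ lies in the support of some $x\in T$ and $w\in W$, then $fg\in T$ for some nonzero $f\in K[A]$ with $w(f)\le0$.*

Write $x=\sum_u x_uu$ with $x_u\in K[A]$, where $u$ runs over a transversal of $A$ containing $g$. Then $1$ lies in the support of $x_g$, so $w(x_g)\le0$. We remove the other terms one at a time, as in the Dedekind–Artin proof of the independence of characters.

Let $h\ne g$ be in the transversal, and put $\gamma=gh^{-1}\notin A$. There is $b\in B$ with
$$w(b)=0\quad\text{and}\quad{}^\gamma b\ne b.$$
Otherwise $\gamma$ would fix the hyperplane $w=0$ pointwise. Being nontrivial and of finite order on $V$, it would then be a reflection exchanging the two sides of that hyperplane. This contradicts the invariance of $C$.

Both $b$ and $h^{-1}bh$ lie in $B$, so $T$ contains
$$bx-x\,h^{-1}bh=\sum_u\bigl(b-{}^{uh^{-1}}b\bigr)x_u\,u .$$
Here the $h$-term vanishes and no new term appears. The coefficient $x_g$ is multiplied by the nonzero element $b-{}^\gamma b$, and
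$$w(b-{}^\gamma b)=\min\{0,w({}^\gamma b)\}=0.$$
Doing this for every $h\ne g$ proves Step 2.

**Step 3.** Let $U\supseteq S$ be the monoid generated by the supports of the elements of $T$. Take $a\in U\cap A$ and write $a=g_1\cdots g_m$, with each $g_i$ in such a support. Fix $w\in W$ and put $p_i=g_1\cdots g_{i-1}$.

Apply Step 2 to $g_i$ and the form $v\mapsto w({}^{p_i}v)$, which belongs to $W$. This gives $f_ig_i\in T$ with $w({}^{p_i}f_i)\le0$. The product
$$(f_1g_1)\cdots(f_mg_m)=({}^{p_1}f_1)\cdots({}^{p_m}f_m)\,a$$
is a nonzero element of $T\cap K[A]$. By Step 1,
$$0\le\sum_iw({}^{p_i}f_i)+w(a)\le w(a).$$
As $w$ was arbitrary, $a\in\widetilde B=B$. Lemma 2(b) now gives $U=S$, that is, $T=K[S]$. ∎

## 4. Invariance, and the proof of Theorem A

The next two results are needed only for (3)⇒(2). The first is a classical step in the ideal theory of Dedekind domains and maximal orders.

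**Lemma 4.** *If $S$ is a maximal order and $P$ is a minimal prime of $S$, then $yP\subseteq S$ for some $y\in G\setminus S$.*

*Proof.* Take $c\in P\cap Z$. By ACC, the ideal $cS$ contains a product of primes. Choose such a product with the fewest factors. One factor lies in $P$ and so equals $P$. Write the product as $XPY$, where an empty product means $S$.

From $c^{-1}XPY\subseteq S$ we get $(c^{-1}YXP)Y\subseteq Y$. Hence $c^{-1}YXP\subseteq S$ by (M). But $c^{-1}YX\not\subseteq S$, because $YX$ has fewer factors. ∎

**Proposition 5.** *If $S$ is a maximal order and $P$ is a minimal prime of $S$, then $P\cap A$ is $G$-invariant.*

*Proof.* Suppose $a\in P\cap A$ and $b={}^ga\notin P$. By Lemma 2(a), $b\in B$. Put $J=SbS$. We claim that
$$J^{nk}\subseteq Sb^kS\qquad(k\ge1).$$
Indeed, with $p_i=s_1\cdots s_i$,
$$s_1bs_2b\cdots s_{nk}b=({}^{p_1}b)\cdots({}^{p_{nk}}b)\,p_{nk}.$$
The element $b$ has at most $n$ conjugates, and they lie in the commutative monoid $B$. So some ${}^{p_i}b$ occurs at least $k$ times. The product therefore lies in $B({}^{p_i}b)^kp_iS=Bp_ib^kS$, which proves the claim.

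Choose $z\in Z$ with $zg,zg^{-1}\in S$. Then $z^2b^k=(zg)a^k(zg^{-1})\in P^k$. By the claim, $z^2$ belongs to
$$I=\{x\in S:\text{ for every }k\geq1\text{ there is }l\geq1\text{ with }xJ^l\subseteq P^k\}.$$
Thus $I$ is an ideal of $S$. It lies in $P$, because $P$ is prime and $J\not\subseteq P$.

For $y$ as in Lemma 4, we have $yI\subseteq S$ and $yP^{k+1}\subseteq P^k$. Hence $yI\subseteq I$, contradicting (M). ∎

**Proof of Theorem A.** Proposition 5 gives (2)⇔(3). Put $R=K[S]$. By Lemma 1, $R$ is Noetherian and $K[G]=RZ^{-1}$ is a central localization of $R$. So one of these rings is prime if and only if the other is, and then they have the same quotient ring $Q$.

(3)⇒(1). By Brown's theorem, $K[G]$ is a prime maximal order. Let $I$ be a nonzero ideal of $R$, and let $q\in Q$ satisfy $qI\subseteq I$. Then $q$ multiplies the ideal $IZ^{-1}$ of $K[G]$ into itself, so $q\in K[G]$. Proposition 3 gives $q\in R$. The other side is symmetric.

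(1)⇒(3). If $U\supseteq S$ is a submonoid of $G$ with $gUh\subseteq S$, then $gK[U]h\subseteq R$. So $K[U]=R$, and $S$ is a maximal order.

Let $J$ be a nonzero ideal of $K[G]$, and let $q\in Q$ satisfy $qJ\subseteq J$. The nonzero ideal $I=J\cap R$ is finitely generated as a right ideal. Hence $zqI\subseteq J\cap R=I$ for some $z\in Z$. Thus $zq\in R$ and $q\in K[G]$. By symmetry, $K[G]$ is a prime maximal order, and Brown's theorem completes the proof. ∎

## 5. Brown's theorem for abelian-by-finite groups

For completeness we prove the case of Brown's theorem used above. Let $G$ be finitely generated and abelian-by-finite.

The sum of the elements of a nontrivial finite normal subgroup is a nonzero central zero divisor. So we may assume $\Delta^+(G)=1$, and take $A$ torsion-free and self-centralizing. Then $D=K[A]$ is a Noetherian unique factorization domain. Let $L$ be its field of fractions.

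The elimination in Step 2 above, now with any $b\in A$ satisfying ${}^\gamma b\neq b$, shows that every nonzero ideal of $K[G]$ contains a nonzero element of $D$. Multiplying its conjugates, we may take this element central. Hence $K[G]$ is prime. Its quotient ring is $\bigoplus Lg$, with $g$ running over a transversal of $A$.

Call $g\in G$ a *reflection* if it acts on $V$ as a reflection, or equivalently if $[A,g]$ has rank one. Its *root group* $\{a\in A:{}^ga=a^{-1}\}$ is an infinite cyclic direct factor of $A$ containing $[A,g]$. The root group determines the coset $gA$, because the finite group $G/A$ acts faithfully on $V$ and preserves an inner product.

*The group $G$ fails to be dihedral free exactly when it has a reflection of order two.* Indeed, let $t$ be such a reflection, with root group $\langle c\rangle$. Then $\langle c,t\rangle$ is infinite dihedral and normalized by $A$. Conversely, let $E$ be infinite dihedral and normalized by a subgroup $A_1$ of finite index in $A$. An involution $t\in E$ lies outside $A$, and $[A_1,t]$ lies in the cyclic group $E\cap A$. So $t$ is a reflection.

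**Suppose $G$ has a reflection $t$ of order two.** Let $\langle c\rangle$ be its root group. Let $E_1=\langle c,t\rangle,E_2,\dots,E_m$ be the distinct conjugates of $E_1$, and write $E_i\cap A=\langle c_i\rangle$.

The involutions in $At$ are exactly the elements of $\langle c\rangle t$, so $E_1$ is determined by its root group. Hence $c_i\notin\langle c\rangle$ for $i>1$. Therefore the prime $c-1$ of $D$ does not divide $f=\prod_{i>1}(c_i-1)$.

Left multiplication by $G$ permutes the right ideals $I_i=\sum_{e\in E_i}(e-1)K[G]$, and left multiplication by $A$ preserves each of them. So $I=\bigcap I_i$ is an ideal, and it contains $(c-1)f\ne0$. The element $q=(c-1)^{-1}(1+t)$ satisfies
$$q(t-1)=0,\qquad q(c-1)=1-c^{-1}t.$$
Thus $qI_1\subseteq I_1$, and $fqI\subseteq fI_1\subseteq I$. Since $fq\notin K[G]$, the ring $K[G]$ is not a maximal order.

**Suppose $K[G]$ is not a maximal order.** By symmetry we may assume that $T=\{q:qI\subseteq I\}$ is larger than $K[G]$ for some nonzero ideal $I$. Since $I$ contains a nonzero central element $\delta\in D$, the ring $T\subseteq\delta^{-1}K[G]$ is a finitely generated left $D$-module. In particular $T\cap L=D$.

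The module $T/K[G]$ is nonzero and torsion. So there are a prime element $\pi\in D$ and an element
$$x=\pi^{-1}\sum_gd_gg\in T\setminus K[G]\qquad(d_g\in D),$$
with the $g$ in distinct cosets of $A$. Choose $x$ with the fewest terms. Then no $d_g$ is divisible by $\pi$. After right multiplication by a group element, we may assume that $g=1$ occurs.

For $a\in A$, the element $ax-xa$ has fewer terms and so lies in $K[G]$. Hence ${}^ga\equiv a\pmod\pi$ for every $g$ that occurs. In other words,
$$[A,g]\subseteq A_\pi:=\{a\in A:a\equiv1\!\!\pmod\pi\}.$$
The group $A_\pi$ has rank at most one, since $D/\pi D$ is a quotient of $K[A/A_\pi]$ and has dimension $\operatorname{rank}A-1$. So the elements $g\neq1$ that occur are reflections with a common root group $\langle c\rangle$, and there is at most one of them. As $T\cap L=D$, there is exactly one. Thus
$$x=\pi^{-1}(d+eg),\qquad \pi\nmid de,\qquad g^2\in A .$$

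Right multiplication by $x$ is an $L$-linear map of the plane $L+Lg$. It preserves $T\cap(L+Lg)$, a finitely generated $D$-module spanning the plane. Its determinant
$$\frac{d\cdot{}^gd-e\cdot{}^ge\cdot g^2}{\pi\cdot{}^g\pi}$$
is therefore integral over $D$, and so lies in $D$. Hence $d^2\equiv e^2g^2\pmod\pi$, and $g^2$ is a square in the fraction field of $D/\pi D$.

Write $A=\langle c\rangle\times A'$. Since $\pi$ divides $c^k-1$ for some $k\geq1$, we have $D/\pi D=K'[A']$, where $K'$ is the field generated over $K$ by the image of $c$. Taking degrees in each variable of $A'$ shows that $g^2\in a^2\langle c\rangle$ for some $a\in A'$.

The reflection $t=a^{-1}g$ then has $t^2\in\langle c\rangle$. It both inverts and centralizes $t^2$, so $t^2=1$. Thus $G$ is not dihedral free. ∎

## 6. Supplement: polycyclic-by-finite groups

**Theorem B.** *Let $S$ be a submonoid of a polycyclic-by-finite group. Assume that $S$ has ACC and that $G=SS^{-1}$ has $\Delta^+(G)=1$.*

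* (a) *The height one primes of $K[S]$ that meet $S$ are exactly the ideals $K[P]$, with $P$ a minimal prime of $S$.*
* (b) *$K[S]$ is a maximal order if and only if $S$ is a maximal order and $G$ is dihedral free.*

Part (a) is [4, Theorem 1.1]. Part (b) is [5, Theorem 2.2] without its invariance hypothesis. Besides Brown's theorem, we quote the following facts, all of which are also used in [4] or [5].

* **(Q1)** [7, 8] If a submonoid $S$ of a polycyclic-by-finite group has ACC, then $K[S]$ is Noetherian and $S$ has a group of quotients $G$. Moreover, $G$ has normal subgroups $F\subseteq N$ with $F\subseteq S$, $N/F$ abelian and $G/N$ finite.
* **(Q2)** (Connell's theorem and [10, Theorem 7.19]) If $S$ has a group of quotients $G$, then $K[S]$ is prime if and only if $\Delta^+(G)=1$.
* **(Q3)** [9, 4.1.11] In a Noetherian ring $R$, a prime minimal over an element $z$ with $zR=Rz$ has height at most one.
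* **(Q4)** [9, 2.1.16] An ideal of a Noetherian ring generates, as a one-sided ideal, a two-sided ideal of any two-sided Ore localization.

Put $R=K[S]$. Ideals of $S$ are unions of cosets of $F$, and if $S$ is a maximal order then so is $S/F$. In that case Proposition 5, applied to $S/F$, shows that $P\cap N$ is $G$-invariant for every minimal prime $P$. So the hypothesis of [5] is automatic for maximal orders. We shall also prove (b) directly.

Apply Section 2 to $S/F$, with $A=N/F$, and regard each $w\in W$ as a homomorphism on $N$. Let $Z$ now denote the set of elements of $S$ that are central modulo $F$; these satisfy $zS=Sz$. If $W$ is empty, then $S=G$ by Lemma 1, and only Brown's theorem remains. So assume $W\ne\emptyset$, and put
$$\Phi_w=\{b\in S\cap N:w(b)=0\},\qquad P_w=\{s\in S:SsS\cap\Phi_w=\emptyset\}.$$
If $b\in S\cap N$ maps to the interior of $C$, and $u,v\in S$ satisfy $ubv\in N$, then $w(ubv)=w({}^ub)+w(uv)>0$. So $P_w$ is nonempty, and it is a proper ideal.

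**Claim 1.** *$K[P_w]$ is a prime ideal of $R$.*

*Proof.* Let $H$ be the stabilizer of $w$ in $G$. The group $N/\ker w$ is central in $H/\ker w$, of index dividing $n$. By the transfer, $h\mapsto w(h^n)$ is a homomorphism $H\to\mathbb Z$. It is nonnegative on $S\cap H$. Let $M$ be its kernel and put $S_0=S\cap M$. Then $S_0\cap P_w=\emptyset$, since $s^n\in\Phi_w$ for $s\in S_0$.

The monoid $S_0$ inherits ACC. Its group of quotients $M_0$ contains $\Phi_w$, and so has finite index in $M$. As $M$ is normal in $H$ and $[G:H]$ is finite,
$$\Delta^+(M_0)\subseteq\Delta^+(M)\subseteq\Delta^+(H)\subseteq\Delta^+(G)=1 .$$
So $K[S_0]$ is prime by (Q2).

Choose $e\in\Phi_w$ in the relative interior of the facet, so that $w'(e)>0$ for all $w'\ne w$ in $W$. We show that
$$eSe\subseteq S_0\cup P_w .$$
Suppose $u,s,v\in S$ and $uesev=({}^ue)({}^{us}e)(usv)\in\Phi_w$. The form $w$ is nonnegative on all three factors, so it vanishes on each. The choice of $e$ gives $u,us\in H$, and hence $s,v\in H$. Since $usv\in M$, nonnegativity gives $s\in M$. Thus $ese\in S_0$.

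An ideal $I\supsetneq K[P_w]$ contains an element $x$ whose support meets $\Phi_w$. Deleting from $exe$ its terms in $P_w$ leaves a nonzero element of $I\cap K[S_0]$. As $K[S_0]$ is prime, a product of two such ideals also contains a nonzero element of $K[S_0]$. So that product is not contained in $K[P_w]$. ∎

**Claim 2.** *Every ideal $X$ of $S$ contains a product of ideals $P_w$.*

*Proof.* Put $J=\bigcap_wP_w$. Take $b\in X\cap N$, take $d$ as in Lemma 1(b), and choose $k\geq1$ with $k\ge w(b)+w(d)$ for all $w$.

In a product of $nk$ elements of $J$, some $k+1$ of the $nk+1$ initial subproducts lie in one coset of $N$. So the product has a factor $a=a_1\cdots a_k$ with all $a_i\in J\cap N$. Each $w(a_i)\ge1$, so $w(a)\ge k$ for all $w$. Modulo $F$ this gives $a\in bd\widetilde B\subseteq bB$. Hence $J^{nk}\subseteq X$. ∎

It follows that the minimal primes of $S$ are the minimal members of the finite family $\{P_w\}$. Moreover, every ideal contains a product of minimal primes.

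**Proof of (a).** A height one prime meeting $S$ contains some minimal prime $P$ of $S$, by Claim 2. It equals $K[P]$, by Claim 1.

Conversely, let $P$ be a minimal prime and take $z\in P\cap Z$. By (Q3), the prime $K[P]$ contains a height one prime containing $z$. That prime is $K[P']$ for a prime $P'\subseteq P$, so it equals $K[P]$. ∎

**Proof of (b).** Necessity is proved exactly as (1)⇒(3) in Section 4, an argument that uses $Z$ only for common denominators.

For sufficiency, by Brown's theorem, (Q4) and symmetry, it is enough to show the following: if $x\in K[G]$ and $xI\subseteq I$ for a nonzero ideal $I$ of $R$, then $x\in R$. Choose $I$ maximal with $xI\subseteq I$.

First, $I\not\subseteq K[P]$ for each minimal prime $P$. Suppose otherwise, and take $y\notin S$ with $yP\subseteq S$, by Lemma 4 for $S/F$. Then $(Py)P\subseteq P$, so $Py\subseteq S$ by (M). Hence $I+IyR$ is an ideal of $R$ stable under left multiplication by $x$, and maximality gives $Iy\subseteq I$. The union $X$ of the supports of elements of $I$ is then an ideal of $S$ with $Xy\subseteq X$. This contradicts (M).

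Next, $Szx\subseteq R$ for some $z\in Z$. So $P_1\cdots P_mx\subseteq R$ for some minimal primes $P_i$. Take $m\geq0$ least possible, and suppose $m\ge1$.

Put $Y=P_2\cdots P_mx$. Then $P_1Y\subseteq R$ and $(P_1Y)I\subseteq K[P_1]$. Since $K[P_1]$ is prime and does not contain $I$, we get $P_1Y\subseteq K[P_1]$. Thus $P_1g\subseteq P_1$ for each $g$ in the support of an element of $Y$. By (M), $Y\subseteq R$, contradicting the choice of $m$. So $m=0$ and $x\in R$. ∎
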